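\documentclass[11pt, reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{faberthm}{Ramified Approximation}
\newtheorem*{mainthm}{Optimal Approximation}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ka}{K_{\mathrm{alg}}}
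\newcommand{\ka}{k_{\mathrm{alg}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ordres}{ordRes}
\DeclareMathOperator{\defect}{def}

\title{Optimal Ramified Approximation in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $K$ be a henselian valued field, and let $D$ be a Galois-invariant
  polydisk, or a Galois-invariant coset of the integral points of a reductive
  group. We prove that $D$ has a point over a separable weakly totally ramified
  extension whose residue field and value group are contained in those of every
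  other point of $D$, and whose degree divides the degree of every other
  point. This extends Faber's Ramified Approximation theorem from disks to all
  dimensions with no loss in the degree. We deduce both parts of Faber's
  conjecture on semistable reduction of abelian varieties and of dynamical
  systems on $\PP^n$, and we find the sharp degree bound for semistable
  reduction on $\PP^1$.
\end{abstract}

\section{Introduction}

The following notation is in force throughout.
\begin{center}
\begin{tabular}{lcl}
  $K$ & \hspace{.5cm} & field that is henselian for a nontrivial valuation $v$, of any rank \\
  $\Ka$, $\cO$ & & an algebraic closure of $K$, and its valuation ring \\
  $k$, $\ka$ & & residue fields of $K$ and $\Ka$ \\
  $p$ & & characteristic exponent of $k$ \\
  $G_K$ & & $\Aut_K(\Ka)$ \\
  $\cO_L$, $\tilde L$, $vL$ & & valuation ring, residue field, and value group of $L \subset \Ka$
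\end{tabular}
\end{center}
A finite extension $L/K$ satisfies
$[L:K] = [vL : vK]\,[\tilde L : k]\,\defect(L/K)$, where the \textbf{defect}
$\defect(L/K)$ is a power of $p$. The extension is \textbf{weakly totally
ramified} if $\tilde L/k$ is purely inseparable, and \textbf{purely wild} if in
addition $[vL:vK]$ is a power of $p$.

Ax showed that a $G_K$-invariant disk containing an element of degree $d$ also
contains an element whose degree is at most the $p$-part of $d$ \cite{Ax}.
Faber determined what kind of extension such an element can be made to generate.

\begin{faberthm}[\cite{Faber}]
  Suppose $K$ is complete and discretely valued. Let $D$ be a $G_K$-invariant
  disk of finite radius containing $\beta \in \Ka$. Then $D$ contains an element
  $\alpha$ such that $K(\alpha)/K$ is separable and purely wild, and such that
  the residue field and value group of $K(\alpha)$ lie in those of $K(\beta)$.
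\end{faberthm}

His proof runs MacLane's method of approximants, which is confined to one
variable. For a product of $n$ disks one can apply the theorem $n$ times, but
the resulting bound on the degree is $q^n$, where $q$ is the $p$-part of
$[K(\beta):K]$. We show that the right bound is $q$, for every $n$. The same
phenomenon occurs for lattices, which are the objects that matter for reduction
theory.

Fix an ordered abelian group $\Gamma \supset v\Ka$ in which $vK$ is cofinal;
for instance, $\Gamma = \RR$ if $v$ has rank one. For $\beta \in \Ka^n$ and
$r \in \Gamma^n$, the \textbf{polydisk} with center $\beta$ and radius $r$ is
\[
  D(\beta,r) = \{x \in \Ka^n \colon v(x_i - \beta_i) \ge r_i \text{ for } i = 1, \ldots, n\}.
\]
If $\cG$ is a reductive group scheme over $\cO_K$, a \textbf{coset} will mean a
subset of $\cG(\Ka)$ of the form $g\,\cG(\cO)$. Thus a coset in $\GL_n$ is the
set of bases of a free $\cO$-lattice in $\Ka^n$. In either case, $D(L)$ denotes
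the set of $L$-rational points of $D$.

\begin{mainthm}
  Let $D$ be a $G_K$-invariant polydisk or a $G_K$-invariant coset. There is a
  finite separable weakly totally ramified extension $K_D/K$ with
  $D(K_D) \ne \varnothing$ such that the following hold for every finite
  extension $L/K$ with $D(L) \ne \varnothing$:
  \begin{itemize}
  \item(Residue fields) $\widetilde{K_D} \subset \tilde L$.
  \item(Value groups) $vK_D \subset vL$.
  \item(Defects) $\defect(K_D/K)$ divides $\defect(L/K)$.
  \end{itemize}
  In particular, $[K_D:K]$ divides $[L:K]$. If $D$ is a polydisk, then $K_D/K$
  is purely wild.
\end{mainthm}

We abbreviate the three displayed conditions to $K_D \preceq L$, and we call any
field $K_D$ as in the theorem \textbf{optimal} for $D$.

The proof replaces approximants with the ring of reductions along $D$ of the
functions defined over $K$. This ring is stable under translation, so it is the
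coordinate ring of a homogeneous space, and the reduction of $D$ covers that
space with some finite degree $m$. Ostrowski's lemma shows that $m$ divides the
degree of every point of $D$. In the other direction, we lift local equations of
a rational point of the homogeneous space and obtain a system over $K$ with
exactly $m$ solutions above that point.

\begin{remark}
  For $n = 1$, comparisons of this type over henselian fields belong to the
  theory of minimal pairs; see Khanduja--Saha \cite{KS} and Dutta
  \cite{Dutta}. What is new here is the higher-dimensional statement. It is
  essential that the axes of the polydisk be defined over $K$
  (Example~\ref{ex:twisted}).
\end{remark}

Because the dimension plays no role, a single field serves for all disks at
once. This strengthens Ramified Approximation even in its original setting.

\begin{corollary}
  \label{cor:uniform}
  Suppose $K$ is complete and discretely valued, and let $L/K$ be finite and
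  separable. There is a separable purely wild extension $K'/K$ with
  $K' \preceq L$ such that every $G_K$-invariant disk that meets $L$ also meets
  $K'$.
\end{corollary}

Faber used his theorem to show that elliptic curves and dynamical systems on
$\PP^1$ attain semistable reduction over separable weakly totally ramified
extensions. He conjectured that the same is true for all abelian varieties and
for dynamical systems on $\PP^n$ \cite[\S1]{Faber}. Theorems~A and~B prove the
two parts of this conjecture.

\begin{theoremA}
  Suppose $K$ is complete and discretely valued, and let $A_{/K}$ be an abelian
  variety. There is a separable weakly totally ramified extension $K'/K$ over
  which $A$ has semistable reduction, and such that $K' \preceq L$ for every
  finite extension $L$ over which $A$ has semistable reduction. Its degree is
  the order of the finite monodromy group of $A$.
\end{theoremA}

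Clark observed the existence statement when $k$ is quasi-finite \cite{Clark}.
His argument uses a section of $G_K \to \Aut_k(\ka)$. The complements to wild
inertia constructed by Kuhlmann, Pank, and Roquette \cite{KPR} offer a second,
Galois-theoretic route to Theorem~A along the same lines. For polydisks and
general cosets, however, such complements do not by themselves produce a point
of least degree.

For $d \ge 2$, let $Q$ be the largest power of $p$ that is at most $d$, and set
\[
  C(p,d) = \begin{cases}
    d+1 & \text{if $Q = 1$ or $d = 2$,} \\
    d(d-1) & \text{if $d = Q > 2$,} \\
    Qd & \text{if $1 < Q < d$ and $Q \mid d$,} \\
    Q\big(Q\lfloor d/Q \rfloor + 1\big) & \text{if $Q \nmid d$.}
  \end{cases}
\]

\begin{theoremB}
  Suppose $K$ is complete and discretely valued, and let
  $f \colon \PP^n_K \to \PP^n_K$ be a morphism of degree $d \ge 2$.
  \begin{enumerate}
  \item[(a)] The map $f$ attains semistable reduction over a finite separable
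    weakly totally ramified extension $K'/K$.
  \item[(b)] If $n = 1$, then we may take $[K':K] \le C(p,d)$. For every $K$ and
    every $d$, there is a map of degree $d$ on $\PP^1_K$ that does not attain
    semistable reduction over any extension of smaller degree.
  \end{enumerate}
\end{theoremB}

The earlier bounds for $n=1$ are $(d+1)^2$, due to Rumely \cite{Rumely}, and
$(d+1)Q'$ with $Q'$ the largest power of $p$ that is at most $d+1$, due to Faber
\cite{Faber}. The constant $C(p,d)$ is smaller than both whenever
$1 < p \le d+1$. Benedetto found the sharp bound for the subclass of maps with
potential good reduction \cite{Benedetto}.

When the integral model is unique, we obtain a field of least degree together
with a bound for that degree. Suppose $\cG$ acts on an $\cO_K$-scheme $U$. Say
that $x \in U(K)$ has an \textbf{integral model} over $L$ if
$g^{-1}x \in U(\cO_L)$ for some $g \in \cG(L)$.

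\begin{theoremC}
  Let $\cG$ be a split reductive group over $\cO_K$ that acts properly on a
  separated $\cO_K$-scheme $U$ of finite type. Suppose that $x \in U(K)$ has an
  integral model over some finite extension. Then it has one over a separable
  weakly totally ramified extension $K'$ such that $K' \preceq L$ whenever $x$
  has an integral model over the finite extension $L$. Moreover, $[K':K]$
  divides the order of the stabilizer group scheme of the reduction of the model.
\end{theoremC}

This applies to stable reduction of curves and to good reduction of dynamical
systems on $\PP^n$ (Corollary~\ref{cor:examples}). Theorem~C is a valuative
criterion for the stack $[U/\cG]$. For tame stacks and discrete valuations,
Bresciani and Vistoli proved that extracting a root of the uniformizer suffices,
and they showed that this fails for wild stacks \cite{BV}; see also
\cite{BIS}. Theorem~C has no tameness hypothesis. Some uniqueness hypothesis is
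needed, though: for certain maps on $\PP^1$, no weakly totally ramified
extension has least degree among those giving semistable reduction
(Example~\ref{ex:notminimal}).

Section~\ref{sec:prelim} gives a criterion for a field to be optimal. We verify
it for polydisks in \S\ref{sec:polydisks} and for cosets in
\S\ref{sec:cosets}. Theorems~A and~C are proved in \S\ref{sec:abelian}, and
Theorem~B in \S\ref{sec:dynamics}.

\section{Preliminaries on henselian valued fields}
\label{sec:prelim}

We use three standard facts from valuation theory \cite{Endler}. The extensions
of a valuation to a normal algebraic extension are conjugate. The map
$G_K \to \Aut_k(\ka)$ is onto. Finally, \emph{Ostrowski's lemma} says that if a
valuation on $F$ extends uniquely to a finite extension $M$, then
$[M:F] = e(M/F)\,f(M/F)\,p^a$ for some $a \ge 0$. Here $e$ and $f$ are the
ramification index and residue degree, and $p$ is the residue characteristic
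exponent.

\begin{proposition}
  \label{prop:criterion}
  Let $X$ be a nonempty open subscheme of $\Af^N_K$, let $D \subset X(\Ka)$, and
  let $V$ be a $G_K$-invariant valuation on $\Ka(X)$ that extends $v$. Let
  $m \ge 1$ be an integer, let $\Delta \supset vK$ be a group, and let
  $\kappa \supset k$ be a subfield of $\ka$ that lies in the residue field of
  $K(X)$. Assume the following.
  \begin{enumerate}
  \item[(a)] If $L/K$ is finite and $D(L) \ne \varnothing$, then
    $\Delta \subset vL$, $\kappa \subset \tilde L$, and
    \[
      e\big(L(X)/K(X)\big)\, f\big(L(X)/K(X)\big) = [vL:\Delta]\,[\tilde L:\kappa]\,m.
    \]
  \item[(b)] There is $\alpha \in D$ with $K(\alpha)/K$ separable of degree at
    most $m$.
  \end{enumerate}
  Then $K(\alpha)$ is optimal for $D$, and $[K(\alpha):K] = m$.
\end{proposition}

\begin{proof}
  The extension $\Ka(X)/K(X)$ is normal with group $G_K$. As $V$ is invariant,
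  it is the only extension of its restriction to $K(X)$. Ostrowski's lemma
  therefore gives
  \begin{equation}
    \label{eq:ostrowski}
    [L:K] = [L(X):K(X)] = [vL:\Delta]\,[\tilde L:\kappa]\,m\,p^a
  \end{equation}
  for each $L$ as in (a), with $a \ge 0$ depending on $L$. Take $L = K(\alpha)$.
  By (b), this field has degree $m$, value group $\Delta$, and residue field
  $\kappa$. For general $L$, dividing \eqref{eq:ostrowski} by
  $[vL:vK][\tilde L:k]$ now gives $\defect(L/K) = p^a \defect(K(\alpha)/K)$. So
  $K(\alpha) \preceq L$. Lastly, $G_K$ fixes the residue field of $K(X)$
  pointwise. Hence $\Aut_k(\ka)$ fixes $\kappa$, and $\kappa/k$ is purely
  inseparable.
\end{proof}

The point $\alpha$ in (b) will be a solution of $N$ equations in $N$ unknowns.
The next two lemmas make the solutions separable and count them.

\begin{lemma}
  \label{lem:perturb}
  Let $X \subset \Af^N_K$ be a nonempty affine open subscheme. Let $V$ be a
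  valuation on $K[X]$ that extends $v$, and in whose value group $vK$ is
  cofinal. Given nonzero $f_1, \ldots, f_N \in K[X]$, there are $f_i' \in K[X]$
  with $V(f_i' - f_i) > V(f_i)$ such that the subscheme
  $f_1' = \cdots = f_N' = 0$ is \'etale over $K$.
\end{lemma}

\begin{proof}
  Let $z_1, \ldots, z_N$ be the coordinates, and put $f_i' = f_i + cz_i - t_i$
  with $c, t_i \in K$. The inequalities hold once $v(c)$ and the $v(t_i)$ are
  large. The Jacobian determinant $J$ of $(f_i + cz_i)_i$ is a monic polynomial
  in $c$, so we can choose $c$ with $J \ne 0$. The locus $J = 0$ has dimension
  less than $N$, so its image under $(f_i + cz_i)_i$ is not Zariski dense in
  $\Af^N$. The admissible $t \in K^N$ are Zariski dense. Choose one outside the
  closure of that image.
\end{proof}

\begin{lemma}
  \label{lem:count}
  Let $\Omega$ be an algebraically closed valued field, and let $\mathcal{Z}$ be
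  cut out by $N$ equations in an affine open subscheme of
  $\Af^N_{\cO_\Omega}$. Let $T$ be a finite set of isolated points of the
  special fiber of $\mathcal{Z}$, of total length $m$. If the generic fiber of
  $\mathcal{Z}$ is reduced, then exactly $m$ points of $\mathcal{Z}(\cO_\Omega)$
  reduce into $T$.
\end{lemma}

\begin{proof}
  Let $t \in T$. Since $\cO_\Omega$ is henselian, $\Spec \cO_{\mathcal{Z},t}$ is
  open and closed in $\mathcal{Z}$ and finite over $\cO_\Omega$
  \cite[18.5.11]{EGA}. The reduced equations form a regular sequence at $t$, so
  $\cO_{\mathcal{Z},t}$ is flat \cite[11.3.8]{EGA}. It is therefore free, of
  rank equal to the length at $t$. Its generic fiber is reduced, and so consists
  of that many $\Omega$-points. By finiteness, these are the
  $\cO_\Omega$-points that reduce to $t$.
\end{proof}

For a domain $A$ with a valuation $V$, write
$\gr A = \bigoplus_\gamma \{V \ge \gamma\}/\{V > \gamma\}$, and write $\ini(f)$
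for the class of $f \ne 0$ in degree $V(f)$. If $A$ is a field, then $\gr A$ is
a \emph{graded field}: its nonzero homogeneous elements are units. A graded
domain that is finite over a graded field is a graded field. If $E \subset E'$
are graded fields with degree groups $\Delta \subset \Delta'$, then $E'$ is free
over $E$ of rank $[\Delta':\Delta][E_0':E_0]$. See \cite[Ch.~2]{TW}.

\section{Approximation in polydisks}
\label{sec:polydisks}

Let $D = D(\beta,r)$ be a $G_K$-invariant polydisk, and write
$z = (z_1, \ldots, z_n)$. The valuation
\[
  V\Big(\sum_J c_J (z-\beta)^J\Big) = \min_J \big(v(c_J) + J \cdot r\big)
\]
on $\Ka[z]$ does not depend on the center $\beta \in D$, so it is
$G_K$-invariant. Put $Z_i = \ini(z_i - \beta_i)$. Then $\gr \Ka[z]$ is the
polynomial ring $(\gr \Ka)[Z_1, \ldots, Z_n]$. Inside this ring, define
\[
  R = \gr K[z] \qquad \text{and} \qquad E = R \cap \gr \Ka.
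\]
If the center is chosen in $D(L)$ with $L/K$ finite, then
$R \subset \gr L[z] = (\gr L)[Z]$. Hence $\gr K \subset E \subset \gr L$, and
$E$ is a graded field.

Order the monomials in $Z$ lexicographically, with $Z_n > \cdots > Z_1$. A
change of center adds a constant to each $Z_i$, and so does not affect leading
exponents. The following lemma is a graded variant of Hironaka's description of
algebras that are stable under differential operators \cite{Hironaka}.

\begin{lemma}
  \label{lem:structure}
  There are powers $q_1, \ldots, q_n$ of $p$ such that $R$ contains homogeneous
  elements $P_i$ with leading term $Z_i^{q_i}$, and such that
  $R = E[P_1, \ldots, P_n]$ for any choice of these elements.
\end{lemma}

\begin{proof}
  Let $\partial^{[I]}$ be the Hasse derivative, so that
  $\partial^{[I]} Z^J = \binom{J}{I} Z^{J-I}$. For $f \in K[z]$ nonzero, the
  element $\partial^{[I]} \ini(f)$ is either zero or equal to
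  $\ini(\partial^{[I]} f)$. Thus $R$ is stable under every $\partial^{[I]}$.

  Let $\Sigma$ be the monoid of leading exponents of nonzero homogeneous
  elements of $R$. Suppose such an element $g$ has leading term $cZ^J$. Then
  $c = \partial^{[J]} g$ lies in $E$. Applying $\partial^{[I]}$ to $g$ shows that
  \begin{equation}
    \label{eq:descend}
    J \in \Sigma \ \text{ and } \ \tbinom{J}{I} \ne 0 \text{ in } k
    \quad \Longrightarrow \quad J - I \in \Sigma.
  \end{equation}
  Let $I$ agree with $J$ except for a zero in the $i$th place. Then
  $\binom{J}{I} = 1$, and we conclude that $\Sigma$ is a product
  $\Sigma_1 \times \cdots \times \Sigma_n$ of submonoids of $\ZZ_{\ge 0}$.

  Since $D$ is invariant, the initial form of the minimal polynomial of
  $\beta_i$ is a product of monic linear polynomials in $Z_i$. So
  $\Sigma_i \ne 0$. Let $q_i$ be the largest power of $p$ that divides all
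  elements of $\Sigma_i$. Some $j \in \Sigma_i$ has
  $\binom{j}{j-q_i} \ne 0$ in $k$; this is clear if $p = 1$, and it follows from
  Lucas's theorem otherwise. By \eqref{eq:descend} we have $q_i \in \Sigma_i$,
  and hence $\Sigma_i = q_i\ZZ_{\ge 0}$.

  Leading coefficients are units of $E$, so the $P_i$ exist. The leading term of
  any homogeneous element of $R$ can be cancelled by an $E$-multiple of a
  monomial in the $P_i$. Since the lexicographic order is a well-ordering, this
  process terminates, and $R = E[P_1, \ldots, P_n]$.
\end{proof}

\begin{proof}[Proof of Optimal Approximation for polydisks]
  We apply Proposition~\ref{prop:criterion} with $X = \Af^n$ and
  $m = q_1 \cdots q_n$. Let $\Delta$ be the degree group of $E$, and let
  $\kappa = E_0$.

  For (a), choose the center in $D(L)$. We saw that $E \subset \gr L$, so
  $\Delta \subset vL$ and $\kappa \subset \tilde L$. Every monomial in $Z$ is the
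  leading term of exactly one product $P^I Z^J$ with $0 \le J_i < q_i$. These
  products therefore form a basis of $(\gr L)[Z]$ over $\gr L$. By
  Lemma~\ref{lem:structure}, the ring $\gr L[z]$ is free over $R$ of rank
  $[vL:\Delta][\tilde L:\kappa]\,m$. Now invert the nonzero homogeneous elements
  of $R$. This turns $R$ into $\gr K(z)$. It turns $\gr L[z]$ into a graded
  field, which must be $\gr L(z)$. The rank is unchanged, and (a) follows.

  For (b), choose $f_i \in K[z]$ with $\ini(f_i) = P_i$. By
  Lemma~\ref{lem:perturb}, we may assume that $f_1 = \cdots = f_n = 0$ is
  \'etale over $K$. Let $\Omega$ be an algebraically closed valued extension of
  $\Ka$ containing elements $\rho_i$ of valuation $r_i$, and set
  \[
    g_i(w) = \rho_i^{-q_i} f_i(\beta_1 + \rho_1 w_1, \ldots, \beta_n + \rho_n w_n)
    \in \cO_\Omega[w].
  \]
  The reduction of $g_i$ has the same monomials as $P_i$. So it involves only
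  $w_1, \ldots, w_i$, and it is monic of degree $q_i$ in $w_i$. The reduced
  system thus defines a finite scheme of length $m$. By Lemma~\ref{lem:count},
  the $g_i$ have exactly $m$ common zeros in $\cO_\Omega^n$. The corresponding
  zeros of the $f_i$ are separable and algebraic over $K$, and they are all of
  the common zeros in $D$. This set of $m$ points is $G_K$-stable, so any member
  $\alpha$ satisfies (b).

  Finally, $m$ is a power of $p$, so the optimal field is purely wild.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
  For $\beta \in L$, set $\delta(\beta) = \min_{\sigma \in G_K} v(\sigma\beta - \beta)$.
  Every invariant disk containing $\beta$ contains $D(\beta,\delta(\beta))$. The
  function $\delta$ is an ultrametric norm, written additively, on the quotient
  of $L$ by the line $K$. As $K$ is complete and discretely valued, this norm
  has an orthogonal basis, represented by $\beta_1, \ldots, \beta_n \in L$. Let
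  $K'$ be optimal for the polydisk $\prod D(\beta_i,\delta(\beta_i))$, and let
  $\alpha$ be a $K'$-point of it. If $\beta = c_0 + \sum c_i\beta_i$ with
  $c_i \in K$, then
  \[
    v\Big(\beta - c_0 - \sum c_i\alpha_i\Big)
    \ge \min_i \big(v(c_i) + \delta(\beta_i)\big) = \delta(\beta). \qedhere
  \]
\end{proof}

\begin{example}
  \label{ex:twisted}
  The theorem fails for invariant sets that become polydisks only after an
  irrational change of coordinates. Let $K = \QQ_2$. The splitting field of
  $z^4 + 2z^3 + 2z^2 + 2$ has group $A_4$, and its wild inertia group is the
  Klein four-group. Let $M$ be a sextic subfield, and identify
  $M \otimes_K \Ka$ with $\Ka^6$. The set
  \[
    D = \{x \in \cO^6 \colon x_1 + \cdots + x_6 = 1\}
  \]
  is $G_K$-invariant, and it is a unit polydisk in the coordinates
  $x_1, \ldots, x_5$. A standard basis vector is a point of $D$ of degree~6. Its
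  average under a subgroup of order~3 is a point of degree~4. Suppose $D$ had a
  point over a field $L$ with $[L:K] \le 2$. Then $G_L$ maps onto $A_4$. The
  image of its wild inertia is a nontrivial normal subgroup, and so is the Klein
  four-group. The residues of the coordinates of an $L$-point are constant on
  the orbits of this group, which have size~2. Hence they sum to~0, a
  contradiction.
\end{example}

\section{Approximation in reductive groups}
\label{sec:cosets}

Let $D = g\,\cG(\cO)$ be a $G_K$-invariant coset. Until the last subsection, we
assume that $\cG$ is split.

\subsection{The reduction of a coset}

Let $\cB \subset \cG$ be a Borel subgroup over $\cO_K$, and let $B$ be its
generic fiber. As a scheme, $\cB$ is a product of $N$ copies of $\mathbb{G}_m$
and $\Af^1$. Write $e_\nu$ for the monomial basis of $\cO_K[\cB]$, with
$e_0 = 1$.

The quotient $\cB \backslash \cG$ is proper, and $\cB$-torsors over a local ring
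are trivial. This gives the Iwasawa decomposition $\cG(L) = B(L)\,\cG(\cO_L)$
for every $K \subset L \subset \Ka$. It follows that $D_B = D \cap B(\Ka)$ is a
$G_K$-invariant set of the form $b\,\cB(\cO)$, and that $D$ and $D_B$ have
points over the same fields. So it suffices to find an optimal field for $D_B$.

For $f \in \Ka[B]$, set
\[
  V(f) = \min_{x \in D_B} v(f(x)).
\]
For any $b \in D_B$, this is the least valuation of a coefficient of the
function $x \mapsto f(bx)$ in the basis $e_\nu$. Hence $V$ is a $G_K$-invariant
valuation. Define
\[
  R = \{f \in K[B] \colon V(f) \ge 0\} \,/\, \{f \in K[B] \colon V(f) > 0\}.
\]
Reducing $f(bx)$ embeds $R$ in $\ka[\cB]$, and the image lies in
$\tilde L[\cB]$ if $b \in D_B(L)$. A different choice of $b$ changes the
embedding by a left translation. So $\kappa = R \cap \ka$ does not depend on
$b$. We have $k \subset \kappa \subset \tilde L$ whenever
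$D(L) \ne \varnothing$; in particular, $\kappa$ is a field.

\begin{proposition}
  \label{prop:homogeneous}
  The scheme $Y = \Spec R$ is a smooth geometrically integral $\kappa$-variety
  of dimension $N$, and $Y(\kappa) \ne \varnothing$. The morphism
  $\cB_{\ka} \to Y \otimes_\kappa \ka$ is finite, flat, and surjective.
\end{proposition}

\begin{proof}
  Fix $b \in D_B(L)$ with $L/K$ finite. Let $f \in L[B]$ satisfy $V(f) \ge 0$.
  The characteristic polynomial of $f$ over $K[B]$ has the conjugates of $f$ as
  its roots, so its coefficients satisfy $V \ge 0$. Thus $\tilde L[\cB]$ is
  integral over $R$, and so is $\ka[\cB]$. By the Artin--Tate lemma, $R$ is a
  finitely generated $k$-algebra.

  Define linear operators $\delta_\nu$ by
  \[
    f(xy) = \sum_\nu (\delta_\nu f)(x)\, e_\nu(y).
  \]
  They are defined over $\cO_K$, and they commute with left translations. So
  they preserve $K[B]$ and do not decrease $V$. Consequently, the corresponding
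  operators on $\ka[\cB]$ preserve $R$. In other words, right translation
  induces an action of $\cB_\kappa$ on $Y$.

  We claim that $R \otimes_\kappa \ka \to \ka[\cB]$ is injective. The argument
  is a familiar one from Picard--Vessiot theory. If the claim fails, take a
  nontrivial relation $\sum_{j=1}^s \lambda_j h_j = 0$, where $h_j \in R$, the
  $\lambda_j \in \ka$ are linearly independent over $\kappa$, and $s$ is
  minimal. Fix the $\lambda_j$. The elements $h_1$ that occur in such relations,
  together with~0, form a nonzero ideal $I \subset R$ that is stable under the
  $\delta_\nu$. Its zero set in $\cB(\ka)$ is a proper subset that is stable
  under right translation, so it is empty. By integrality, $I = R$, and we may
  take $h_1 = 1$. For $\nu \ne 0$ we have $\delta_\nu(1) = 0$, so applying
  $\delta_\nu$ gives a shorter relation. Hence $\delta_\nu h_j = 0$ for all $j$
  and all $\nu \ne 0$. This says that $h_j(xy)$ is independent of $y$, so
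  $h_j \in \kappa$. That contradicts the independence of the $\lambda_j$.

  By the claim, $Y \otimes_\kappa \ka$ is integral, and $\cB_{\ka}$ maps onto it
  by a finite equivariant morphism. The action on $Y \otimes_\kappa \ka$ is
  therefore transitive. Translating the open sets given by generic smoothness
  and generic flatness, we see that $Y$ is smooth and that the morphism is
  flat. Finally, Rosenlicht's theorem states that a nonempty variety with a
  transitive action of a split connected solvable group has a rational point,
  over any field (\cite[Thm.~10]{Rosenlicht}, \cite[Thm.~15.11]{Borel}). So
  $Y(\kappa) \ne \varnothing$.
\end{proof}

\subsection{Split groups}

\begin{theorem}
  \label{thm:split}
  Let $m$ be the degree of $\cB_{\ka} \to Y \otimes_\kappa \ka$. Then $D$ has an
  optimal field, and its degree over $K$ is $m$.
\end{theorem}

\begin{proof}
  We apply Proposition~\ref{prop:criterion} to $D_B$, with $X = B$ and
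  $\Delta = V(K(B)^\times)$.

  The residue field of $K(B)$ is $\Frac R$. Indeed, suppose $f,h \in K[B]$ are
  nonzero and $V(f) = V(h)$. Since $V(h) \in v\Ka$, there are $s \ge 1$ and
  $c \in K$ with $V(ch^s) = 0$. Then $f/h = cfh^{s-1}/ch^s$ is a quotient of two
  elements of valuation zero.

  If $D_B(L) \ne \varnothing$, then $L(B)$ has value group $vL$ and residue field
  $\tilde L(\cB)$. So $\Delta \subset vL$ and $e(L(B)/K(B)) = [vL:\Delta]$. As
  $Y$ is geometrically integral over $\kappa$, the function field of
  $Y \otimes_\kappa \tilde L$ has degree $[\tilde L:\kappa]$ over $\Frac R$, and
  $\tilde L(\cB)$ has degree $m$ over it. This proves (a).

  For (b), take $y \in Y(\kappa)$. Choose $f_1, \ldots, f_N \in K[B]$ of
  valuation zero whose classes in $R$ are local parameters at $y$. By
  Lemma~\ref{lem:perturb}, we may assume that their common zero scheme is
  \'etale over $K$. Let $T \subset \cB_{\ka}$ be the fiber over $y$. It has
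  length $m$, and in a neighborhood of $T$ it is cut out by the reductions of
  the functions $f_i(bx)$. Apply Lemma~\ref{lem:count} with $\Omega = \Ka$.
  There are exactly $m$ common zeros $\alpha \in D_B$ of the $f_i$ such that
  $b^{-1}\alpha$ reduces into $T$.

  This last condition says that $v(h(\alpha)) > 0$ for every $h \in K[B]$ with
  $V(h) \ge 0$ whose class in $R$ vanishes at $y$. It is therefore preserved by
  $G_K$. So the $m$ points form a $G_K$-stable set of separable points, and each
  has degree at most $m$.
\end{proof}

\subsection{General reductive groups}

\begin{proof}[Proof of Optimal Approximation for cosets]
  Let $\cG$ be any reductive group scheme over $\cO_K$. It splits over a finite
  \'etale cover, so restriction of scalars gives a closed embedding
  $\cG \subset \GL_s$ over $\cO_K$. The coset $D' = g\GL_s(\cO)$ is
  $G_K$-invariant and contains $D$. By Theorem~\ref{thm:split}, it suffices to
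  show that $D'(L) \ne \varnothing$ implies $D(L) \ne \varnothing$.

  Let $h \in D'(L)$, and let $\mathcal{T}$ be the schematic closure of
  $h^{-1}\cG_L$ in $\GL_s$ over $\cO_L$. Schematic closure commutes with the
  faithfully flat base change $\cO_L \to \cO$. Since $h^{-1}g \in \GL_s(\cO)$,
  we find that $\mathcal{T}_\cO = h^{-1}g\,\cG_\cO$. Thus $\mathcal{T}$ is a
  $\cG$-torsor over $\cO_L$, and it has the $L$-point $h^{-1}$. By a theorem of
  Guo, a generically trivial torsor under a reductive group over a valuation
  ring is trivial \cite{Guo}. If $t \in \mathcal{T}(\cO_L)$, then $ht \in D(L)$.
\end{proof}

\section{Abelian varieties and integral models}
\label{sec:abelian}

Write $I_K \subset G_K$ for the inertia group, which is the kernel of the action
on $\ka$. For a finite extension $L/K$, we have $I_L = I_K \cap G_L$.

\begin{proposition}
  \label{prop:galois}
  Let $M/K$ be a finite Galois extension with inertia group $\Phi$. There is a
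  separable weakly totally ramified extension $K'/K$ of degree $|\Phi|$ such that
  $MK'/K'$ is unramified, and such that $K' \preceq L$ whenever $L/K$ is finite
  and $ML/L$ is unramified.
\end{proposition}

\begin{proof}
  Let $\Theta = \Hom_K(M,\Ka)$. The lattice $\Lambda = \cO^\Theta$ in
  $\Ka^\Theta = M \otimes_K \Ka$ is $G_K$-invariant. Once we fix a $K$-basis of
  $M$, the bases of $\Lambda$ form an invariant coset $D$ in a general linear
  group.

  We claim that $D(L) \ne \varnothing$ if and only if $ML/L$ is unramified. If
  $ML/L$ is unramified, then the integral closure of $\cO_L$ in $M \otimes_K L$
  is finite \'etale. Its base change to $\cO$ is $\Lambda$, so any
  $\cO_L$-basis of it lies in $D(L)$. Conversely, suppose $\Lambda$ has a basis
  fixed by $G_L$. Then $I_L$ acts trivially on
  $\Lambda \otimes_\cO \ka = \ka^\Theta$. It permutes the standard basis vectors
  as it permutes $\Theta$. So $I_L$ fixes $M$, and $ML/L$ is unramified.

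  Let $K'$ be optimal for $D$. Since $K' \preceq M$ and $\widetilde{K'}/k$ is
  purely inseparable, $[K':K]$ divides the quotient of $[M:K]$ by the separable
  degree of $\tilde M/k$. That quotient is $|\Phi|$. On the other hand, $I_{K'}$
  lies in the kernel of the surjection $I_K \to \Phi$, so
  $[K':K] \ge [I_K:I_{K'}] \ge |\Phi|$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  Fix a prime $\ell \ne p$, and let $I'$ be the set of elements of $I_K$ that
  act unipotently on the $\ell$-adic Tate module of $A$. Grothendieck proved
  that $I'$ is an open subgroup of $I_K$, and that $A_L$ has semistable
  reduction if and only if $I_L \subset I'$ \cite[\S\S3--4]{SGA7}. Clearly $I'$
  is normal in $G_K$. The finite monodromy group of $A$ is $I_K/I'$.

  Choose an open normal subgroup $H \subset G_K$ with $H \cap I_K \subset I'$,
  and let $M/K$ be the Galois extension corresponding to $HI'$. As
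  $HI' \cap I_K = I'$, the inertia group of $M/K$ is $I_K/I'$, and $ML/L$ is
  unramified exactly when $I_L \subset I'$. Now apply
  Proposition~\ref{prop:galois}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
  The set $D = \{g \in \cG(\Ka) \colon g^{-1}x \in U(\cO)\}$ is nonempty and
  $G_K$-invariant. The valuative criterion for the proper map
  $\cG \times U \to U \times U$ shows that $D$ is a single coset. Since
  $U(\cO) \cap U(L) = U(\cO_L)$, the point $x$ has an integral model over $L$ if
  and only if $D(L) \ne \varnothing$. Let $K'$ be the optimal field of
  Theorem~\ref{thm:split}, which has degree $m$.

  Keep the notation of \S\ref{sec:cosets}, and put $x_0 = b^{-1}x \in U(\cO)$.
  The stabilizer $\mathcal{S} \subset \cG_{\ka}$ of the reduction $\tilde x_0$ is
  proper and affine, hence finite. Consider the $K$-morphism
  $\varphi \colon B \to U_K$ given by $\varphi(y) = y^{-1}x$. Then
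  $\varphi(by) = y^{-1}x_0$ extends to $\cB_\cO$, and on the special fiber it is
  the orbit map $\psi(y) = y^{-1}\tilde x_0$.

  Let $U_0 \subset U$ be an affine open set containing the image under $\psi$ of
  the generic point. If $h$ is a regular function on $U_0$, then
  $\varphi^*h \in K(B)$ satisfies $V(\varphi^*h) \ge 0$, and its residue is
  $\psi^*h$. So $\psi^*h \in \Frac R$. It follows that the function field of the
  orbit of $\tilde x_0$ under $\cB_{\ka}$ lies inside that of
  $Y \otimes_\kappa \ka$. Therefore $m$ divides the degree of $\psi$ onto its
  image. This degree is the order of $\mathcal{S} \cap \cB_{\ka}$, which divides
  the order of $\mathcal{S}$.
\end{proof}

\begin{corollary}
  \label{cor:examples}
  Suppose $K$ is complete and discretely valued.
  \begin{enumerate}
  \item[(a)] A smooth projective geometrically connected curve over $K$ of genus
    $g \ge 2$ attains stable reduction over a separable weakly totally ramified
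    extension.
  \item[(b)] A morphism $\PP^n_K \to \PP^n_K$ of degree at least~2 with
    potential good reduction attains good reduction over such an extension.
  \end{enumerate}
  In both cases the extension can be chosen so that its degree divides the order
  of the automorphism group scheme of the reduction, as well as the degree of
  every finite extension over which that type of reduction is attained.
\end{corollary}

\begin{proof}
  For (a), let $\PGL_{5g-5}$ act on the Hilbert scheme of tricanonically
  embedded stable curves. The action is proper, and the stable reduction theorem
  supplies an integral model \cite{DM}. For (b), let $\PGL_{n+1}$ act on the
  scheme of endomorphisms of the given degree. This action is proper because a
  conjugacy between two maps with good reduction is integral \cite{PST}. Apply
  Theorem~C.
\end{proof}

\section{Dynamical systems on $\PP^n$}
\label{sec:dynamics}

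\noindent\textbf{Convention.} In this section, $K$ is complete, $vK = \ZZ$, and
$\pi$ is a uniformizer.

\medskip

Let $f \colon \PP^n \to \PP^n$ be a morphism of degree $d \ge 2$, given by forms
$F = (F_0, \ldots, F_n)$. Write $\ordres(f)$ for the valuation of the resultant
of $F$, after $F$ has been scaled so that the least valuation of a coefficient
is~0. As in \cite{Faber}, we say that $f$ has \textbf{semistable reduction} if
$\ordres(f)$ is least among the conjugates of $f$ over $\Ka$. It is equivalent
that the reduction be semistable in the sense of geometric invariant theory
(\cite[Thm.~1]{GO}, extending \cite{STW}). Some conjugate of $f$ over a finite
extension has this property, by the semistable reduction theorem of geometric
invariant theory \cite{Seshadri,Levy}.

\subsection{Existence in every dimension}

We need a $G_K$-invariant coset of semistable models. To find one, we use the
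convexity of $\ordres$ on the Bruhat--Tits building. This idea is due to Rumely
for $n = 1$ \cite{Rumely}, and it appears in higher dimension in \cite{SW,GO}.

\begin{proof}[Proof of Theorem~B(a)]
  Let $M/K$ be a finite normal extension over which $f$ has a semistable
  conjugate. Let $\mathcal{I}$ be the building of $\PGL_{n+1}(M)$, whose points
  are the additive norms on $M^{n+1}$ up to the addition of constants. It is a
  simplicial complex and a complete CAT(0) space, and any two points lie in a
  common apartment \cite[Ch.~11]{AB}. The group $\Aut_K(M)$ acts by simplicial
  isometries. The apartment of a basis $u_0, \ldots, u_n$ consists of the norms
  $\sum x_iu_i \mapsto \min (v(x_i) + t_i)$ for $t \in \RR^{n+1}$.

  Call a point \emph{rational} if we can take $t \in \QQ^{n+1}$. In that case,
  choose $\rho_i \in \Ka$ with $v(\rho_i) = t_i$. The vectors $u_i/\rho_i$ span
  the unit ball of the extension of the norm to $\Ka^{n+1}$. So a rational point
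  determines a coset in $\PGL_{n+1}(\Ka)$, independently of the apartment and
  compatibly with the action of $G_K$. Write $F_i = \sum a_{iJ}x^J$ in the basis
  $(u_i)$. Conjugating $f$ by an element of this coset gives a map whose
  $\ordres$ is
  \[
    H(t) = v(\Res F) - d^n(d-1)\sum_i t_i
    - (n+1)d^n \min_{i,J}\big(v(a_{iJ}) + t_i - J \cdot t\big).
  \]
  Rational points are dense in every simplex, so these formulas define a
  function $H$ on $\mathcal{I}$. On each apartment it is the maximum of finitely
  many affine functions with rational coefficients and uniformly bounded
  slopes. Hence $H$ is continuous and convex. It is also invariant under
  $\Aut_K(M)$, because $f$ is defined over $K$.

  Let $H_0 \in \QQ$ be the least value of $\ordres$ on the conjugates of $f$.
  The set $\{H \le H_0\}$ is nonempty, closed, convex, and invariant. By the
  Bruhat--Tits fixed point theorem, it contains a point fixed by $\Aut_K(M)$.
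  The group permutes the vertices of the smallest closed simplex containing this
  point. The fixed points of that simplex with $H \le H_0$ form a nonempty
  polytope defined by rational linear conditions, so one of them is rational.

  The corresponding coset is $G_K$-invariant, and each of its elements
  conjugates $f$ to a map with semistable reduction. Take $K'$ to be an optimal
  field for this coset.
\end{proof}

\subsection{The sharp bound on $\PP^1$}

Write $f = F_0/F_1$ with $F_0, F_1 \in K[z]$ of degree at most $d$, and set
\[
  \Phi = F_0 - zF_1, \qquad \Psi = F_1,
\]
so that $f = z + \Phi/\Psi$. Cosets in $\PGL_2(\Ka)$ correspond to disks
$D(\alpha,r)$ with $r \in \QQ$: the disk corresponds to the coset of
$w \mapsto \rho w + \alpha$, where $v(\rho) = r$. By the Iwasawa decomposition,
the coset has an $L$-point if and only if the disk meets $L$ and $r \in vL$.

Let $V$ be the valuation attached to the disk in \S\ref{sec:polydisks}.
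Conjugation replaces $(F_0,F_1)$ with $(F_0 - \alpha F_1, \rho F_1)$ evaluated
at $\rho w + \alpha$, and it multiplies the resultant by $\rho^{d^2+d}$. Since
$F_0 - \alpha F_1 = \Phi + (z-\alpha)\Psi$, the $\ordres$ of the conjugate is a
constant plus $2d$ times
\begin{equation}
  \label{eq:h}
  h = \frac{d+1}{2}\,r - \min\big(V(\Phi),\ r + V(\Psi)\big).
\end{equation}
Rumely proved that $h$ is convex along paths in the Berkovich line, and that its
minimum locus is either a single disk of rational radius or a segment whose
endpoints are such disks \cite[Thm.~1.1]{Rumely}.

Scale the pair $\big(\Phi(\rho w + \alpha),\ \rho\Psi(\rho w + \alpha)\big)$ by a
common constant so that it is integral with nonzero reduction
$(\tilde\Phi,\tilde\Psi)$. Let $S \subset \{0, \ldots, d+1\}$ be the set of
exponents that occur in $\tilde\Phi$ or in $w\tilde\Psi$. For $c \in \ka$, put
$\mu_c = \min(\ord_c \tilde\Phi,\ 1 + \ord_c \tilde\Psi)$, so that
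$\mu_0 = \min S$. By \eqref{eq:h}, the slopes of $h$ at our disk are
\begin{equation}
  \label{eq:slopes}
  \frac{d+1}{2} - \mu_c \ \text{ in the direction $c$}, \qquad
  \max S - \frac{d+1}{2} \ \text{ in the direction $\infty$}.
\end{equation}

When $Q > 1$, define
\[
  \tau_0 = \begin{cases}
    d-1 & \text{if $d = Q$,} \\
    d & \text{if $Q \mid d$ and $d \ne Q$,} \\
    Q\lfloor d/Q \rfloor + 1 & \text{if $Q \nmid d$.}
  \end{cases}
\]
Then $C(p,d) = \max(d+1, Q\tau_0)$, and $\tau_0 \ge \max(d/2,\ Q-1)$.

\begin{proof}[Proof of the upper bound in Theorem~B(b)]
  Let $D$ be the point of the minimum locus that is closest to $\infty$. It is a
  $G_K$-invariant disk of rational radius $r$. The slopes \eqref{eq:slopes} at
  $D$ are nonnegative, and the slope toward $\infty$ is positive. Hence
  \[
    \min S \le \frac{d+1}{2} < \max S.
  \]
  Choose the center $\alpha$ so that $K(\alpha)$ is optimal for the disk $D$. Its
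  degree $q$ is a power of $p$. Let $\tau$ be the order of $r$ modulo
  $vK(\alpha)$. After adjoining to $K(\alpha)$ a $\tau$th root of an element of
  valuation $\tau r$, we obtain a point of the coset attached to $D$. An optimal
  field for that coset thus has degree at most $q\tau$, and $f$ attains
  semistable reduction over it. It remains to show that $q\tau \le C(p,d)$.

  The expansions of $\Phi$ and $(z-\alpha)\Psi$ about $\alpha$ have coefficients
  in $K(\alpha)$. So all elements of $S$ are congruent modulo $\tau$, and
  \[
    \tau \le \max S - \min S \le d+1.
  \]
  This settles the case $q = 1$. Assume from now on that $q > 1$.

  Let $P$ be the initial form of the minimal polynomial of $\alpha$. As a
  polynomial in $Z = \ini(z-\alpha)$, it is monic of degree $q$ and has no
  constant term. By Lemma~\ref{lem:structure}, the initial forms of $\Phi$ and
  $\Psi$ are polynomials in $P$. So each of $\tilde\Phi$ and $\tilde\Psi$ is
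  either zero or of degree divisible by $q$. The coefficients of $w^{d+1}$ in
  $\tilde\Phi$ and of $w^d$ in $\tilde\Psi$ are negatives of each other. As $q$
  cannot divide both $d$ and $d+1$, they vanish. Thus $2 \le \max S \le d$. It
  follows that $\tau \le d$. It also follows that one of $\tilde\Phi$,
  $\tilde\Psi$ is nonconstant of degree at most $d$, so that $q \le Q$.

  \noindent\textbf{Case 1:} $q < Q$. Then $q\tau \le Qd/2 \le Q\tau_0$.

  \noindent\textbf{Case 2:} $q = Q$ and $P \ne Z^Q$. Then $P$ involves $Z^j$ for
  some $0 < j < Q$. Since $P$ is homogeneous with coefficients in
  $\gr K(\alpha)$, we have $\tau \mid Q - j$. So $\tau \le Q - 1 \le \tau_0$.

  \noindent\textbf{Case 3:} $q = Q$ and $P = Z^Q$. Now $\tilde\Phi$ and
  $\tilde\Psi$ are polynomials in $w^Q$, so each element of $S$ is congruent
  to~0 or~1 modulo $Q$. If $d \ne Q$, this gives $\tau \le \max S \le \tau_0$.
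  If $d = Q$, we must exclude $\tau = d$. In that event $S = \{0,d\}$, so
  $\tilde\Psi = 0$ and $\tilde\Phi$ is a multiple of $(w-c)^d$ for some $c$.
  Then $\mu_c = d > (d+1)/2$, which contradicts the nonnegativity of the slopes.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~B(b)]
  If all slopes \eqref{eq:slopes} at a disk are positive, then by convexity that
  disk is the entire minimum locus. In this situation, $f$ attains semistable
  reduction over $L$ only if the disk meets $L$ and its radius lies in $vL$.

  First take $f = \pi/z^d$ and the disk $D(0,1/(d+1))$. Then $\tilde\Psi$ is a
  multiple of $w^d$ and $\tilde\Phi(0) \ne 0$. So $\mu_c \le 1$ for all $c$, and
  $\max S = d+1$. All slopes are positive, and $d+1$ must divide $[vL:vK]$.

  It remains to reach $Q\tau_0$ when $Q > 1$ and $d > 2$. Let $\phi = z^Q - \pi$,
  let $\alpha$ be a root of $\phi$, and consider $D(\alpha,r)$ with
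  \[
    r = \frac{1}{Q} + \frac{1}{Q\tau_0}.
  \]
  Every element of this disk has valuation $1/Q$. So if the disk meets $L$ and
  $r \in vL$, then $Q\tau_0$ divides $[vL:vK]$. We need only exhibit a map with
  positive slopes at this disk.

  Put $\varepsilon = \rho/\alpha$. Then
  $\phi(\rho w + \alpha) = \pi\big((1+\varepsilon w)^Q - 1\big)$, and
  $v(\varepsilon^Q) = 1/\tau_0 < v(p\varepsilon)$. Hence $V(\phi) = 1 + 1/\tau_0$,
  and $\phi$ reduces to a multiple of $w^Q$. Also $V(z) = 1/Q$, and $z$ reduces
  to a constant. Let $s = \lfloor d/Q \rfloor$, so that $1 \le s < p$. In the
  following table, $a,b \in \ka$ are nonzero constants and $j$ is a large integer.
  \[
    \begin{array}{c|cc|cc|c}
      & \Phi & \Psi & \tilde\Phi & \tilde\Psi & \max_c \mu_c \\ \hline
      d = Q & \phi & \pi & aw^d & b & 1 \\
      d = sQ,\ s \ge 2 & \phi^s - \pi^s z & \pi^j & aw^d + b & 0 & Q \\
      Q \nmid d & \pi^s z^2 & \phi^s & a & bw^{sQ} & 0
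    \end{array}
  \]
  The reductions come from the equalities
  \[
    V(\phi) = r + 1, \qquad V(\phi^s) = V(\pi^s z), \qquad V(\pi^s z^2) = r + V(\phi^s),
  \]
  which hold in the three rows respectively. In each row
  $\mu_c < (d+1)/2 < \max S$; for the last row, note that
  $2(sQ+1) > (s+1)Q \ge d+1$. The first two rows define polynomials $f$ of degree
  $d$. In the last row, we perturb $F_0 = z\Psi + \Phi$ and $F_1 = \Psi$ slightly
  within the polynomials over $K$ of degree at most $d$, so that they define a
  map of degree $d$. This does not change $\tilde\Phi$ or $\tilde\Psi$.
\end{proof}

We end by showing that the field in Theorem~B(a) cannot always be chosen to have
least degree.

\begin{example}
  \label{ex:notminimal}
  Let $p$ be odd, $K = \FF_p(\!(\pi)\!)$, and $d = 2p+1$. Choose
  $\theta \in \FF_{p^2} \smallsetminus \FF_p$ with $\theta^2 \in \FF_p$, and set
  \[
    \phi_\pm = z^p \pm \theta\pi^{p-1}z - \pi, \qquad \Psi = \phi_+\phi_- \in K[z].
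  \]
  Distinct roots of the same factor differ by an element of valuation~1. Roots of
  different factors differ by an element of valuation $r_0 = (p-1)/p + 1/p^2$.
  For the pair $(F_0,F_1) = (z\Psi,\Psi)$, formula \eqref{eq:h} reads
  $h = pr - V(\Psi)$. Its minimum locus is the segment of disks $D(\beta,r)$ with
  $\Psi(\beta) = 0$ and $r_0 \le r \le 1$. Perturb the pair slightly to obtain a
  map $f$ of degree $d$ over $K$. The function $h$ is unchanged near the segment,
  so by convexity the minimum locus is the same.

  Taking $r = 1$, we see that $f$ attains semistable reduction over
  $K(\theta,\beta)$, which has degree $2p$. If $L/K$ is weakly totally ramified,
  then some element of $G_L$ exchanges $\phi_+$ and $\phi_-$. The only disk on
  the segment that it fixes has radius $r_0$. So semistable reduction over $L$
  requires $r_0 \in vL$, and hence $[L:K] \ge p^2 > 2p$.
\end{example}

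\end{document}
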